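\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\avg}{avg}

\title{Conformal compactification, Schwarzschildian asymptotics and the ADM center of mass of uniformly Euclidean manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Avalos showed that an asymptotically Euclidean (AE) 3-manifold with sufficiently fast decaying Cotton tensor and scalar curvature has a $C^{1,\alpha}$ conformal compactification, a first order Schwarzschildian expansion and a convergent center of mass. We remove the AE hypothesis from these results, extend them to all dimensions $n\geq 3$, and replace the first two by equivalences with exact exponents. The metric is only assumed to lie between two constant multiples of the Euclidean one, and nothing is assumed about its trace-free Ricci tensor. We also treat the conformally invariant endpoint: an end with finite total Weyl or Cotton curvature has a continuous conformal compactification if and only if it is quasiconformal to a Euclidean end. The proofs rest on a blow-up argument in which rigidity is supplied by Zorich's global homeomorphism theorem.
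\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M^n,g)$, $n\geq3$, be a smooth Riemannian manifold which outside a compact set is diffeomorphic to the exterior of a ball in $\R^n$. Such a diffeomorphism $\Phi_z$, with coordinates $\{z^i\}$, is called a structure of infinity. If $g$ tends to the Euclidean metric $g_0$ in these coordinates, at a polynomial rate and together with some derivatives, the manifold is called asymptotically Euclidean (AE). For an affine function $\varphi$, consider the flux
\begin{equation}\label{flux}
\mathcal F_\rho(\varphi)\doteq\int_{|z|=\rho}\Big(\varphi(\partial_ig_{ij}-\partial_jg_{ii})-(g_{ij}-\delta_{ij})\partial_i\varphi+(g_{ii}-n)\partial_j\varphi\Big)\nu^j\,d\omega_\rho ,
\end{equation}
where the normal and the area element are Euclidean. With $c_n^{-1}=2(n-1)|S^{n-1}|$, the ADM energy is $E=c_n\lim\mathcal F_\rho(1)$. If $E\neq0$, the center of mass (COM) has components $c_nE^{-1}\lim\mathcal F_\rho(z^k)$ \cite{BOM}. Geometric conditions for the convergence of the first limit are classical \cite{Bartnik}. For the second one it is customary to postulate coordinates in which $g$ satisfies the Regge--Teitelboim parity conditions \cite{RT}, or agrees to leading order with a Schwarzschild metric. One would like to recognise from the geometry when such coordinates exist. See \cite{CedMet,Extrinsic} for recent discussions of this problem.

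In dimension three, Avalos \cite{Avalos} obtained a criterion in terms of the Cotton tensor $C_g$. In the notation for weighted spaces recalled in Section \ref{SecAE}, he assumes that
\begin{equation}\label{AvHyp}
g-g_0\in W^{2,r}_\tau,\quad r>2,\ -1<\tau<-\tfrac12,\qquad C_g\in L^{p}_\sigma,\quad -6<\sigma<-4,\ p=\tfrac{3}{6+\sigma}.
\end{equation}
He proves that $g$ has a conformal compactification of class $W^{2,q}$ for some $q>3$. If moreover $R_g\in L^{r'}_{-3-\epsilon}$ with $r'>3$, he finds coordinates $\bar z$ in which $g$ is Schwarzschildian up to an error $O_1(|\bar z|^{-1-\alpha})$, for some $\alpha>0$. If $R_g\in L^{r'}_{-4-\epsilon}$, the COM converges in these coordinates.

That work builds on two earlier compactification theorems. Herzlich \cite{Herzlich} treated AE manifolds with pointwise decay of the Weyl and Cotton tensors, and Dilts and Maxwell \cite{DM} compactified $W^{2,p}_{n/p-2}$-AE metrics in the class $W^{2,p}$. Later, Avalos, Cogo and Royo Abrego \cite{ACR1,ACR2} showed how the Cotton or Weyl tensor governs the higher regularity of a $W^{2,q}$ conformal structure on a closed manifold, for $q>\max\{2,n/2\}$. Laurain and Martino \cite{LM} removed point singularities in dimension four under bounds on the Bach tensor. The Huber-type theorems of \cite{CH,ChenLi} assume Ricci curvature in $L^{n/2}$, and concern conformally flat manifolds or domains in a smooth closed manifold.

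The criteria of \cite{Avalos,Herzlich} start from a chart in which $g$ is already known to be AE. The classical way to produce such a chart, due to Bando, Kasue and Nakajima \cite{BKN}, requires decay of the full curvature tensor. We show that neither is needed.

\begin{defn}
A structure of infinity is \emph{uniformly Euclidean} if $\Lambda^{-1}g_0\leq g\leq\Lambda g_0$ near infinity for some constant $\Lambda$. It is \emph{quasiconformal} if this holds for some metric conformal to $g$.

A \emph{conformal compactification of class} $X$ consists of a structure of infinity $\Phi_{\bar z}$ and a smooth metric $\hat g\in[g]$ on $M$ whose components in the chart $x=\bar z/|\bar z|^2$ extend across $x=0$ to a Riemannian metric of class $X$.
\end{defn}

The constant $\Lambda$ may be large, and no derivative of $g$ enters the first two notions.

\subsection{Main results}

Let $\cW_g$ be the conformal curvature and $m$ its order as a differential operator:
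\[
(\cW_g,m)\doteq(\text{Cotton tensor},3)\ \text{ if } n=3,\qquad (\cW_g,m)\doteq(\text{Weyl tensor},2)\ \text{ if } n\geq4 .
\]
We also put $N\doteq\frac4{n-2}$. The first theorem determines the Sobolev regularity of the compactification exactly.

\begin{theorem}\label{ThmA}
Let $\Phi_z$ be uniformly Euclidean, with $R_g\in L^r_{\tau-2}(\Phi_z)$ for some $r>\frac n2$ and $\tau<0$. Let $\frac nm<p<\infty$.
\begin{enumerate}
\item For any $\delta<0$, one has $\cW_g\in L^p_{\delta-m}(\Phi_z)$ if and only if there is a structure of infinity $\Phi_{\bar z}$ in which
\begin{equation}\label{normalform}
g=u^N\gamma,\qquad \gamma-g_0\in W^{m,p}_\delta,\qquad u-1\in W^{2,s}_{-\beta}
\end{equation}
for some $s>\frac n2$ and $\beta>0$. If $g$ is $W^{2,r}_\tau$-AE with respect to $\Phi_z$, one can also arrange that $\bar z-z\in W^{2,q}_{1-\alpha}\subset C^1_{1-\alpha}$ for some $q>n$ and $\alpha>0$.
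\item There is a conformal compactification $\hat g$ of class $W^{m,p}$, uniformly equivalent to $|z|^{-4}g$ near infinity, if and only if $\cW_g\in L^p_\sigma(\Phi_z)$ with $\sigma=\frac np-2m$.
\end{enumerate}
\end{theorem}

Every $W^{2,r}_\tau$-AE metric satisfies the standing hypothesis. For $n=3$ the relation in the second item is $p=\frac3{6+\sigma}$, as in (\ref{AvHyp}). The theorem covers the whole range $-6<\sigma<-3$ and gives three derivatives in $L^p$. For $\sigma<-4$, the embedding of $W^{3,p}$ in some $W^{2,q}$ with $q>3$ recovers \cite[Theorem 1]{Avalos}. For metrics satisfying (\ref{AvHyp}) with $p>2$, the third derivative is also within reach of \cite{Avalos} combined with \cite{ACR2}. Pointwise consequences are given in Remark \ref{RemHolder}.

At the endpoint $p=\frac nm$ the curvature hypothesis becomes conformally invariant. Here no assumption on the scalar curvature is needed.

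\begin{theorem}\label{ThmB}
Assume that $\int_M|\cW_g|^{n/m}dV_g<\infty$. Then $(M,g)$ has a continuous conformal compactification if and only if it has a quasiconformal structure of infinity. For the ``if'' part it is enough that, in this structure, $\int_{\rho<|z|<2\rho}|\cW_g|^{n/m}dV_g\to0$ as $\rho\to\infty$.
\end{theorem}

The next theorem characterises asymptotically Schwarzschildian ends.

\begin{theorem}\label{ThmC}
Let $\frac nm<p<\infty$ and $\delta<0$, with $\delta\notin\{2-n,1-n,-n,\dots\}$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a uniformly Euclidean structure of infinity in which $\cW_g\in L^p_{\delta-m}$ and $R_g\in W^{m-2,p}_{\delta-2}$.
\item[(ii)] There are a structure of infinity $\Phi_{\bar z}$ and a Euclidean harmonic function $H(\bar z)$, tending to $1$ at infinity, such that $g-H^Ng_0\in W^{m,p}_\delta(\Phi_{\bar z})$.
\end{enumerate}
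One may take $H=1$ if $\delta>2-n$, and $H=1+\frac E2|\bar z|^{2-n}$ if $1-n<\delta<2-n$. In the latter range, suppose that $p>\frac n{m-1}$ and replace the condition on $R_g$ in (i) by $R_g\in L^r_{\delta-2}$ for some $r>n$. Then
\begin{equation}\label{firstorder}
g(\partial_{\bar z^i},\partial_{\bar z^j})=\Big(1+\frac{E}{2|\bar z|^{n-2}}\Big)^{N}\delta_{ij}+O_1(|\bar z|^{\delta}).
\end{equation}
In all cases $\Phi_{\bar z}$ can be taken to be the structure given by Theorem \ref{ThmA}.
\end{theorem}

For $n=3$, (\ref{firstorder}) is the expansion of \cite[Theorem 2]{Avalos}, now without the AE hypothesis and with the rate prescribed by the curvature. For $2-n<\delta<0$, the theorem says that a uniformly Euclidean end is AE as soon as its scalar and conformal curvatures decay. Thus the decay of the trace-free Ricci tensor is a conclusion. Remark \ref{RemExamples} discusses the role of the remaining hypotheses.

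Finally, Cederbaum and Sakovich \cite[Conjecture 1]{CS} conjectured that a geometric condition on the coordinates ensures convergence of the COM when, in the time-symmetric case, $|z|R_g\in L^1$. Avalos formulated a weak version, in which a compatible change of coordinates is allowed. He proved it under (\ref{AvHyp}), with the $L^1$ condition strengthened to $R_g\in L^{r'}_{-4-\epsilon}$, $r'>3$. The $L^1$ condition itself suffices.

\begin{theorem}\label{ThmD}
In the setting of Theorem \ref{ThmA}, assume that $\cW_g\in L^p_{\delta-m}$ for some $\delta<-\frac{n-1}2$, and that $|z|R_g\in L^1$. Then, in the coordinates $\bar z$, the flux $\mathcal F_\rho(\varphi)$ converges for every affine $\varphi$. In particular the COM converges if $E\neq0$.
\end{theorem}

For $n=3$ the condition on the weight is again $\sigma=\delta-3<-4$. We make no claim about the COM without a hypothesis on $\cW_g$, nor about critical Sobolev regularity of the compactification in Theorem \ref{ThmB}.

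The proofs do not pass through a rough closed manifold. We first construct local charts whose distance from flatness is bounded linearly by $\cW_g$. A blow-up argument modelled on Anderson's harmonic radius estimate \cite{Anderson} shows that such charts exist at the scale $|z|$. The blow-up limits are identified by the theorem of Zorich and Gromov on quasiconformal immersions. We then glue charts along dyadic annuli as in \cite{BKN}, with M\"obius maps in place of Euclidean motions. The gain of derivatives by a conformal change followed by harmonic coordinates comes from \cite{Herzlich,Avalos}. Coulomb frames were used to construct coordinates by Martino and Rivi\`ere \cite{MR}, for full curvature in the Lorentz space $L^{n/2,1}$.

The paper is organised as follows. Section \ref{SecPrelim} fixes conventions and states the results we quote. Section \ref{SecLocal} contains the local estimates. Theorems \ref{ThmA} and \ref{ThmB} are proved in Section \ref{SecComp}, Theorem \ref{ThmC} in Section \ref{SecSchw}, and Theorem \ref{ThmD} in Section \ref{SecCOM}. The appendix contains a gluing argument needed only for Theorem \ref{ThmB}.

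\section{Preliminaries}\label{SecPrelim}

\subsection{Geometric conventions}

The Schouten tensor is $P_g=\frac1{n-2}\big(\mathrm{Ric}_g-\frac{R_g}{2(n-1)}g\big)$, and the Cotton tensor is $(C_g)_{ijk}=\nabla_kP_{ij}-\nabla_jP_{ik}$. The Weyl tensor $W$ is taken of type $(1,3)$, so that $\cW_g$ depends only on $[g]$. The curvature tensor is determined linearly by $W$ and $P$. One has $W=0$ if $n=3$, while for $n\geq4$ the tensor $C_g$ is a constant multiple of the divergence of $W$. With $a_n=(n-1)N$,
\begin{gather}
P_{e^{2f}g}=P_g-\nabla^2f+df\otimes df-\tfrac12|df|_g^2\,g,\label{Pchange}\\
a_n\Delta_\gamma u=R_\gamma u-R_gu^{N+1}\qquad\text{if } g=u^N\gamma.\label{Rchange}
\end{gather}
If a metric has Christoffel symbols $\Gamma$ in coordinates $x$ and $\Gamma'$ in coordinates $\psi(x)$, then
\begin{equation}\label{Chris}
\partial_i\partial_j\psi^a=\Gamma^k_{ij}\partial_k\psi^a-(\Gamma'^a_{bc}\circ\psi)\,\partial_i\psi^b\partial_j\psi^c .
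\end{equation}
In a chart, norms of tensors are Euclidean norms of their components, and $\Delta$ is the Euclidean Laplacian. The symbol $*$ denotes a bilinear expression whose coefficients are bounded smooth functions of the metric.

The \emph{eccentricity} $\ecc(g)$ in a chart is the logarithm of the ratio between the extreme eigenvalues of $(g_{ij})$. Consider the $L^n$ norm of a 1-form or $(1,2)$-tensor, the $L^{n/2}$ norm of a $(0,2)$-tensor, and the $L^{n/m}$ norm of $\cW_g$. These are invariant under similarities, and change by bounded factors between charts of bounded eccentricity.

\subsection{Analytic tools}

We use freely the Sobolev embedding and multiplication theorems, the invariance of $W^{k,q}$ tensors under $W^{k+1,q}$ diffeomorphisms for $kq>n$, and the Calder\'on--Zygmund estimates. We also need the following.

\begin{itemize}
\item[(A1)] \cite{CM} Let $\Omega\subset\R^n$ be a ball or a round annulus, $1<q<\infty$ and $k\in\mathbb N_0$. Every 1-form $a\in W^{k,q}(\Omega)$ can be written as $a=d\phi+b$ with $\|b\|_{W^{k,q}}\leq C\|da\|_{W^{k-1,q}}$. On a ball there is a linear operator $\mathcal T$, bounded from $L^q$ to $W^{1,q}$ for all such $q$, with $F=d\mathcal TF+\mathcal TdF$ for forms of positive degree.
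\item[(A2)] \cite[Theorem 5]{BB} For every 1-form $X\in W^{1,n}(\R^n)$ there is a 1-form $Y$ with $dY=dX$ and $\|Y\|_{L^\infty}+\|\partial Y\|_{L^n}\leq C\|dX\|_{L^n}$.
\item[(A3)] \cite{Uhl} Suppose that the curvature of a smooth $SO(n)$-connection on $\overline{B_1}$ has $L^{n/2}$ norm at most $\epsilon$, where $0<\epsilon\leq\epsilon(n)$. Then, in some smooth trivialisation, the connection form satisfies $\|\omega\|_{L^n}\leq C\epsilon$.\footnote{Uhlenbeck's gauge transformation lies in $W^{2,q}$ with $q>n/2$, so it can be approximated by smooth ones. We do not use the Coulomb condition.}
\end{itemize}

Quasiconformal maps are allowed to reverse orientation. We identify $S^n$ with $\R^n\cup\{\infty\}$ and recall that $n\geq3$.

\begin{itemize}
\item[(Q1)] \cite{Vaisala,Resh} After composition with suitable similarities, any sequence of $K_k$-quasiconformal embeddings of a domain into $\R^n$, with $K_k\to K$, has a subsequence converging locally uniformly to a $K$-quasiconformal embedding into $\R^n$. The inverses converge as well. A 1-quasiconformal embedding of a domain is M\"obius. Isolated singularities of quasiconformal embeddings into $S^n$ are removable. Finally, for each $\theta>0$ there is $c=c(n,K,\theta)>0$ such that every $K$-quasiconformal embedding $y:B=B_\rho(x)\to\R^n$ maps $B_{c\rho}(x)$ into the ball about $y(x)$ of radius $\theta\operatorname{dist}(y(x),\partial y(B))$.
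\item[(Q2)] \cite{MRV} A locally $K$-quasiconformal local homeomorphism $B_1\to\R^n$ is injective on $B_\theta$, where $\theta=\theta(n,K)>0$.
\item[(Q3)] A locally $K$-quasiconformal local homeomorphism from $\R^n$ or $\R^n\setminus\{0\}$ into $S^n$ is injective. This is the Zorich--Gromov theorem for these two conformally parabolic manifolds; see \cite{Zorich2,HP}. Such a map from a punctured neighbourhood of a point into $\R^n$ extends, on a smaller neighbourhood, to an embedding into $S^n$ \cite{Zorich1,AM}.
\end{itemize}

\subsection{AE manifolds}\label{SecAE}

Given a structure of infinity, put $\|f\|_{k,q;\rho}\doteq\|f(\rho\,\cdot)\|_{W^{k,q}(\frac12<|z|<2)}$. With the conventions of \cite{Bartnik},
\[
f\in W^{k,q}_\delta\iff\sum_{j\geq j_0}\big(2^{-j\delta}\|f\|_{k,q;2^j}\big)^q<\infty ,
\]
and $L^q_\delta=W^{0,q}_\delta$. All such conditions concern only a neighbourhood of infinity. A local embedding $W^{k,q}\subset W^{k',q'}$ gives $W^{k,q}_\delta\subset W^{k',q'}_{\delta'}$ if $\delta'>\delta$, or if $\delta'=\delta$ and $q'\geq q$. We write $f\in C^k_\delta$, or $f=O_k(|z|^\delta)$, if $\partial^lf=O(|z|^{\delta-l})$ for $l\leq k$. The metric is $W^{k,q}_\tau$-AE if $g-g_0\in W^{k,q}_\tau$, where $kq>n$ and $\tau<0$.

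In a uniformly Euclidean structure, $|z|$ is comparable near infinity to the distance from a fixed point. Hence any two such structures define the same spaces $L^q_\delta$ of tensors and $W^{1,q}_\delta$ of functions. The last result we quote is the following.

\begin{itemize}
\item[(A4)] \cite{McOwen,Bartnik} Let $1<q<\infty$, $k\geq2$ and $\delta<0$, with $\delta\notin\{2-n,1-n,\dots\}$. For every $F\in W^{k-2,q}_{\delta-2}$ there is $v\in W^{k,q}_\delta$ with $\Delta v=F$ near infinity.
\end{itemize}

\section{Local estimates in terms of the conformal curvature}\label{SecLocal}

For $\frac n2\leq s<n$, define $t=t(s)$ by $\frac nt=\frac ns+m-2$. Then $t(\frac n2)=\frac nm$ and $W^{m,t}\subset W^{2,s}$. The first lemma makes the Schouten tensor as small as $\cW_g$ by a conformal change.

\begin{lem}\label{LemSchouten}
Let $\frac n2\leq s<n$. Let $\Omega$ be a ball or, if $s>\frac n2$, a ball or an annulus. There are $\eta,C>0$ with the following property. Suppose that $g$ is smooth on $\overline\Omega$, that $\epsilon>0$, and that
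\[
\ecc(g)\leq1,\qquad \|\Gamma\|_{L^n}+\|P_g\|_{L^s}\leq\eta,\qquad\|\cW_g\|_{L^t}\leq\epsilon .
\]
Then there is $f\in C^\infty(\overline\Omega)$ with $\|f\|_{W^{2,s}}\leq C\|P_g\|_{L^s}$ and $\|P_{e^{2f}g}\|_{L^s}\leq C\epsilon$.
\end{lem}

\begin{proof}
Let $\curl P$ denote the exterior derivatives of the 1-forms $P_{ij}dx^j$. Then $\curl P=C_g+\Gamma*P$, and for $n\geq4$ the tensor $C_g$ is a combination of $\partial W$ and $\Gamma*W$. We claim that every metric in $[g]$ with $\|\Gamma\|_{L^n}\leq1$ satisfies
\begin{equation}\label{curlP}
\|\curl P\|_{W^{-1,s}}\leq C\big(\epsilon+\|\Gamma\|_{L^n}\|P\|_{L^s}\big).
\end{equation}
Put $\frac1q=\frac1s+\frac1n$. If $q>1$, the claim follows from H\"older's inequality and $L^q\subset W^{-1,s}$.

The remaining case is $n=3$, $s=\frac32$. There it suffices to show that $\|F\|_{W^{-1,3/2}}\leq C\|F\|_{L^1}$ for smooth closed 2-forms on the closed ball. Let $X\in C_0^\infty(\Omega)$ be a 1-form, and let $Y=X+d\phi$ be given by (A2). Outside $\Omega$ we have $|d\phi|\leq\|Y\|_{L^\infty}$. So $\phi$ agrees there with a function $\bar\phi$ on $\R^3$ of Lipschitz constant at most $C\|Y\|_{L^\infty}$. Since $\phi-\bar\phi$ vanishes on $\partial\Omega$,
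\[
\Big|\int_\Omega F\wedge X\Big|=\Big|\int_\Omega F\wedge(Y-d\bar\phi)\Big|\leq C\|F\|_{L^1}\|X\|_{W^{1,3}} .
\]
This proves (\ref{curlP}).

By (A1), $P_{ij}=\partial_jv_i+b_{ij}$ with $\|b\|_{L^s}\leq C\|\curl P\|_{W^{-1,s}}$. Since $P$ is symmetric, $|d(v_idx^i)|\leq C|b|$. A second application of (A1) gives $f$ with $\|P-\partial^2f\|_{L^s}\leq C\|\curl P\|_{W^{-1,s}}$. At the cost of an additional error $\epsilon$ we can take $f$ smooth. If $\|P\|_{L^s}\geq\epsilon$, subtracting an affine function gives $\|f\|_{W^{2,s}}\leq C\|P\|_{L^s}$. By (\ref{Pchange}) and (\ref{curlP}), the quantities $P',\Gamma'$ of $e^{2f}g$ satisfy, for some $C_1\geq1$,
\[
\|P'\|_{L^s}\leq C_1\epsilon+C_1\big(\|\Gamma\|_{L^n}+\|P\|_{L^s}\big)\|P\|_{L^s},\qquad\|\Gamma'\|_{L^n}\leq\|\Gamma\|_{L^n}+C_1\|P\|_{L^s}.
\]
Repeat this step as long as $\|P\|_{L^s}\geq4C_1\epsilon$. For small $\eta$, induction shows that each step halves $\|P\|_{L^s}$ and that $\|\Gamma\|_{L^n}\leq(1+2C_1)\eta$ throughout. The process therefore stops, and the sum of the functions $f$ has the required properties.
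\end{proof}

\subsection{Exponents above the critical one}

Fix $\frac nm<p<\infty$, and $s\in(\frac n2,n)$ with $t(s)\leq p$. The next lemma is a quantitative Weyl--Schouten theorem. Its point is that the second bound involves $\epsilon$ and not $\eta$.

\begin{lem}\label{LemLocal}
Let $\Omega'\Subset\Omega$ be concentric balls or annuli. There are $\eta_1,C>0$ with the following property. Suppose that $g$ is smooth on $\overline\Omega$ and
\[
\|g-g_0\|_{W^{2,s}(\Omega)}\leq\eta,\qquad\|\cW_g\|_{L^p(\Omega)}\leq\epsilon,\qquad0<\epsilon\leq\eta\leq\eta_1 .
\]
Then there are a smooth embedding $y:\Omega'\to\R^n$ and a smooth function $f$ with
\[
\|y-\Id\|_{C^1}+\|f\|_{C^0}\leq C\eta,\qquad\|y_*(e^{2f}g)-g_0\|_{W^{m,p}(y(\Omega'))}\leq C\epsilon .
\]
\end{lem}

\begin{proof}
\emph{Step 1: a bound in $W^{2,s}$.} By Lemma \ref{LemSchouten}, after a conformal change of size $C\eta$ in $W^{2,s}$, the full curvature has $L^s$ norm at most $C\epsilon$. The orthonormal coframe $\vartheta=g^{1/2}dx$ has a connection form with $\|\omega\|_{W^{1,s}}\leq C\eta$. The structure equation gives $\|d\omega\|_{L^s}\leq C\epsilon+C\|\omega\|^2_{W^{1,s}}$.

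Suppose that $\|\omega\|_{W^{1,s}}\geq\epsilon$. By (A1) and approximation, there is a smooth $\mathfrak{so}(n)$-valued function $\xi$ with
\[
\|\xi\|_{W^{2,s}}\leq C\|\omega\|_{W^{1,s}},\qquad\|\omega-d\xi\|_{W^{1,s}}\leq C\epsilon+C\|\omega\|_{W^{1,s}}^2 .
\]
The coframe $e^\xi\vartheta$ has connection form $\omega'=e^\xi\omega e^{-\xi}-(de^\xi)e^{-\xi}$. As $W^{2,s}$ is an algebra acting on $W^{1,s}$, we get $\|\omega'\|_{W^{1,s}}\leq C\epsilon+C\|\omega\|^2_{W^{1,s}}$. Finitely many such steps give an orthonormal coframe with $\|\vartheta-dx\|_{W^{2,s}}\leq C\eta$ and $\|\omega\|_{W^{1,s}}\leq C\epsilon$.

Now $\|d\vartheta\|_{W^{1,s}}\leq C\epsilon$. By (A1), $\vartheta^a=dy^a+b^a$ with $\|b\|_{W^{2,s}}\leq C\epsilon$, and we may take $y$ smooth. After a translation, $\|y-\Id\|_{W^{3,s}}\leq C\eta$. Hence $y$ is an embedding, and $\|g-g_0\|_{W^{2,s}}\leq C\epsilon$ in the coordinates $y$.

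\emph{Step 2: an elliptic gauge.} Work in these coordinates on a slightly smaller ball or annulus. Solve $a_n\Delta_gv=R_gv$ with $v=1$ on the boundary. This is a small perturbation of the Dirichlet problem for $\Delta$, so $\|v-1\|_{W^{2,s}}\leq C\epsilon$. The metric $\gamma=v^Ng$ is scalar flat.

Next solve $\Delta_\gamma y'=0$ with $y'=y$ on the boundary. The operator $\Delta_\gamma-\Delta:W^{3,s}\to W^{1,s}$ has norm at most $C\epsilon$, so $\|y'-y\|_{W^{3,s}}\leq C\epsilon$. In the coordinates $y'$, with $h=\gamma-g_0$, we still have $\|h\|_{W^{2,s}}+\|\cW_\gamma\|_{L^p}\leq C\epsilon$. The harmonic gauge and the contracted Bianchi identity give
\begin{gather}
\gamma^{ab}\partial_a\partial_bh=-2(n-2)P+\partial h*\partial h,\label{sysh}\\
\curl P=C_\gamma+\partial h*P,\qquad\partial_k(\gamma^{jk}P_{ij})=\partial h*P.\label{sysP}
\end{gather}
For each $i$, (\ref{sysP}) is a div-curl system for $P_{ij}dx^j$. Its leading coefficients, and those of (\ref{sysh}), are uniformly close to the Euclidean ones, so interior $L^q$ estimates apply.

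\emph{Step 3: bootstrap.} We shrink the domain finitely many times without comment. Suppose that $\|h\|_{W^{2,q}}\leq C\epsilon$ for some $q\geq s$. Let $q'\in(q,\infty)$ satisfy
\[
\frac1{q'}\geq\frac1q-\Big(\frac2n-\frac1s\Big),\qquad\frac1{q'}\geq\frac1p-\frac{m-2}n .
\]
By the first condition, $P$ and $\partial h*P$ are $O(\epsilon)$ in $W^{-1,q'}$, and $\partial h*\partial h$ is $O(\epsilon)$ in $L^{q'}$. By the second, $C_\gamma$ is $O(\epsilon)$ in $W^{-1,q'}$. Thus (\ref{sysP}) gives $\|P\|_{L^{q'}}\leq C\epsilon$, and then (\ref{sysh}) gives $\|h\|_{W^{2,q'}}\leq C\epsilon$. Since $\frac2n-\frac1s>0$, for $n\geq4$ we reach $q=p$ in finitely many steps and are done.

For $n=3$ we reach $q=\frac{3p}{3-p}$ if $p<3$, and $q=2p$ otherwise. Then $|\partial h||\partial^2h|+|\partial h|^3$ is $O(\epsilon)$ in $L^p$. Writing the last equation of (\ref{sysP}) as $\gamma^{jk}\partial_kP_{ij}=\partial h*P$, we obtain $\|P\|_{W^{1,p}}\leq C\epsilon$. Differentiating (\ref{sysh}) once gives $\|h\|_{W^{3,p}}\leq C\epsilon$.
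\end{proof}

Two such charts differ by a M\"obius map, up to an error of the same size. This is a perturbative form of Reshetnyak's stability in Liouville's theorem \cite{Resh}.

\begin{lem}\label{LemMobius}
Let $\Omega'\Subset\Omega$ be annuli and let $\epsilon,\eta$ be small. Suppose that $\|\gamma_i-g_0\|_{W^{m,p}(\Omega)}\leq\epsilon$ for $i=1,2$. Let $\psi\in C^\infty(\overline{\Omega'},\R^n)$ satisfy $\|\psi-\Id\|_{C^1}\leq\eta$ and $\psi^*\gamma_2\in[\gamma_1]$. Then there is a M\"obius map $\Theta$, within $C\eta$ of the identity, with $\|\Theta\circ\psi-\Id\|_{W^{m+1,p}(\Omega')}\leq C\epsilon$.
\end{lem}

\begin{proof}
By the inverse function theorem on the M\"obius group, choose $\Theta$ so that $v=\Theta\circ\psi-\Id$ is $L^2(\Omega')$-orthogonal to the conformal Killing fields. Replace $\psi$ by $\Theta\circ\psi$ and $\gamma_2$ by $\Theta_*(|\Theta'|^2\gamma_2)$. After shrinking $\Omega$ slightly, the hypotheses persist up to constants.

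Let $Lv$ be the trace-free part of $Dv+Dv^T$. As $n\geq3$, the third derivatives of $v$ are linear combinations of the second derivatives of $Lv$. With the orthogonality condition and Rellich's theorem, this gives Korn's inequality $\|v\|_{W^{m+1,p}}\leq C\|Lv\|_{W^{m,p}}$.

Put $h_i=\gamma_i-g_0$ and $\mu=\tr\psi^*\gamma_2/\tr\gamma_1$, with Euclidean traces. The identity $\psi^*\gamma_2=\mu\gamma_1$ shows that $Lv$ is the trace-free part of
\[
\mu h_1-Dv^TDv-D\psi^T(h_2\circ\psi)D\psi .
\]
Apply the chain rule and the Gagliardo--Nirenberg inequality $\|\partial^lF\|_{L^{mp/l}}\leq C\|F\|_{L^\infty}^{1-l/m}\|F\|_{W^{m,p}}^{l/m}$ to $F=h_i$ and $F=Dv$. Since $\psi$ is bi-Lipschitz and $\|h_i\|_{L^\infty}\leq C\epsilon$, we find
\[
\|Lv\|_{W^{m,p}}\leq C\epsilon+C(\epsilon+\eta)\|v\|_{W^{m+1,p}} .
\]
The last term is absorbed by Korn's inequality.
\end{proof}

\subsection{The critical exponent}

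At the critical exponent conformal factors are no longer bounded, and we measure flatness in a scale invariant way. A \emph{gauge} for $g$ on an open set $U$ is a pair $(y,\tilde g)$, where $y:U\to\R^n$ is a smooth embedding and $\tilde g\in[g]$ is smooth. Its \emph{defect} is
\[
\cD(y,\tilde g)\doteq\sup\ecc+\|\Gamma\|_{L^n}+\|P\|_{L^{n/2}},
\]
computed for $y_*\tilde g$ on $y(U)$. It does not change if $y$ is composed with a similarity or $\tilde g$ is multiplied by a constant.

\begin{lem}\label{LemCritical}
There are $\eta_0,\theta,C>0$, depending only on $n$, with the following property. Let $g$ be smooth on $\overline{B_1}$, with $\cD(\Id,g)\leq\eta_0$ and $\|\cW_g\|_{L^{n/m}}\leq\epsilon$, where $0<\epsilon\leq\eta_0$. Then $B_\theta$ carries a gauge of defect at most $C\epsilon$.
\end{lem}

\begin{proof}
Lemma \ref{LemSchouten} with $s=\frac n2$ gives $\tilde g\in[g]$ with $\|\Gamma\|_{L^n}\leq C\eta_0$ and $\|P\|_{L^{n/2}}\leq C\epsilon$. Put $\lambda=(\det\tilde g)^{1/2n}$ and $a=d\log\lambda$, so that $\|a\|_{L^n}\leq C\eta_0$. By (A3), $\tilde g$ has a smooth orthonormal coframe $\lambda\vartheta^i$ with $\|\omega\|_{L^n}\leq C\epsilon$. The matrix $\vartheta$ and its inverse are bounded, and $\|\partial\vartheta\|_{L^n}\leq C\eta_0$. Let $d_\lambda\doteq d+a\wedge$. Then $d_\lambda^2=0$, and $d_\lambda\vartheta=-\omega\wedge\vartheta$ is $O(\epsilon)$ in $L^n$.

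Write $\|b\|_X=\|b\|_{L^\infty}+\|\partial b\|_{L^n}$. We claim that every smooth 2-form $F$ on $\overline{B_1}$ with $d_\lambda F=0$ equals $d_\lambda b$ for some $b\in C^0(\overline{B_1})$ with $\|b\|_X\leq C\|F\|_{L^n}$. Indeed $dF=-a\wedge F$, so
\[
\|F-d\mathcal TF\|_{L^n}\leq C\|\mathcal TdF\|_{W^{1,n/2}}\leq C\eta_0\|F\|_{L^n}.
\]
Extend $\mathcal TF$ to $\R^n$, apply (A2) and mollify. This gives a smooth $b_0$ with $\|b_0\|_X\leq C\|F\|_{L^n}$ and $\|db_0-d\mathcal TF\|_{L^n}\leq\frac14\|F\|_{L^n}$. Also $\|a\wedge b_0\|_{L^n}\leq C\eta_0\|F\|_{L^n}$. For small $\eta_0$, the $d_\lambda$-closed form $F-d_\lambda b_0$ therefore has at most half the norm of $F$. Iterating and summing proves the claim.

Taking $F=d_\lambda\vartheta^i$, we get $\lambda(\vartheta^i-b^i)=dy^i$ with $\|b\|_X\leq C\epsilon$ and $y\in C^1(\overline{B_1})\cap W^{2,n}$. Approximate $y$ in this space by a smooth map and redefine $b$ accordingly. Then $dy=(I+B)\lambda\vartheta$ with $\|B\|_X\leq C\epsilon$. So $y$ is a local diffeomorphism in whose coordinates $\ecc(g)\leq C\epsilon$, and by (Q2) it embeds $B_\theta$. The Christoffel symbols of $\tilde g$ in this chart are the components of $-\nabla dy$, and
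\[
\nabla dy=\big(dB-(I+B)\omega\big)\otimes\lambda\vartheta .
\]
Hence they are $O(\epsilon)$ in $L^n$, and $\cD(y,\tilde g)\leq C\epsilon$.
\end{proof}

\section{Compactification of uniformly Euclidean manifolds}\label{SecComp}

\subsection{A compactness theorem}

In this subsection $\Omega$ is either $\R^n$ or $\R^n\setminus\{0\}$, and $p,s$ are as in Lemma \ref{LemLocal}. Sequences on an open set are only required to be defined, with the stated properties, on each relatively compact subset for large $k$. We consider smooth metrics $g_k$ on $\Omega$ in one of two regimes, Riemannian and conformal:
\begin{itemize}
\item[(R)] $\Lambda^{-1}g_0\leq g_k\leq\Lambda g_0$, \ $R_{g_k}\to0$ in $L^s_{loc}$, \ and $\cW_{g_k}\to0$ in $L^p_{loc}$;
\item[(C)] $\ecc(g_k)\leq\Lambda$, \ and $\cW_{g_k}\to0$ in $L^{n/m}_{loc}$.
\end{itemize}
Let $y_k$ be smooth embeddings of an open set $U\subset\Omega$, converging locally uniformly to a topological embedding $y:U\to\R^n$. In regime (R) we call $(y_k)$ \emph{flattening} if $(y_k)_*g_k\to g_0$ in $W^{2,s}_{loc}(y(U))$. In regime (C) we call it flattening if there are $\tilde g_k\in[g_k]$ with $\cD(y_k,\tilde g_k)\to0$ on relatively compact subsets. The \emph{error} of a chart is its $W^{2,s}$ distance to $g_0$ in (R), and its defect in (C).

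\begin{lem}\label{LemTransition}
In regime (R), let $y_k,y_k'$ be embeddings of $U$ which converge locally uniformly to the same embedding. Suppose that $(y_k)_*g_k\to G$ and $(y'_k)_*g_k\to G'$ in $W^{2,s}_{loc}$, where $G,G'$ are metrics. Then $G=G'$, and $\psi_k=y_k'\circ y_k^{-1}\to\Id$ in $W^{3,s}_{loc}$.
\end{lem}

\begin{proof}
The maps $\psi_k$ are isometries between the two metrics, so $D\psi_k$ is locally bounded. By (\ref{Chris}), $\psi_k$ is bounded in $W^{2,q}_{loc}$ for $q=\frac{ns}{n-s}>n$. Hence $\psi_k\to\Id$ in $C^1_{loc}$ and $G=G'$. It follows that $\Gamma_k$ and $\Gamma_k'\circ\psi_k$ have the same limit in $W^{1,s}_{loc}$. Now (\ref{Chris}) gives $\partial^2\psi_k\to0$, first in $L^q_{loc}$ and then in $W^{1,s}_{loc}$.
\end{proof}

\begin{lem}\label{LemGlue}
In either regime, let $(y_k)$ and $(y_k')$ be flattening on $U$ and $U'$. Suppose that their limits are restrictions of one embedding $y$ of $U\cup U'$. Then every open $V\Subset U\cup U'$ carries a flattening sequence with limit $y$, which equals $y_k$ near $V\setminus U'$ and $y'_k$ near $V\setminus U$.
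\end{lem}

\begin{proof}
Choose open sets $U_1\Subset U$ and $U_1'\Subset U'$ covering $\overline V$. The compact sets $F_0=\overline V\setminus U_1'$ and $F_1=\overline V\setminus U_1$ are disjoint. Let $\chi$ be a cut-off function equal to $0$ near $y(F_0)$ and to $1$ near $y(F_1)$. Put $\psi_k=y_k'\circ y_k^{-1}$ and, in regime (R),
\[
\tilde\psi_k=\Id+\chi(\psi_k-\Id).
\]
Use $\tilde\psi_k\circ y_k$ on $V\cap U_1\cap U_1'$, use $y_k$ on $F_0$, and use $y_k'$ on $F_1$. For large $k$ this defines a smooth map on $V$. By Lemma \ref{LemTransition} these maps are local diffeomorphisms, they converge to $y$, and their errors tend to zero. Local diffeomorphisms converging uniformly to an embedding are eventually injective on compact sets, since their degree counts preimages. This settles regime (R). In regime (C) a different $\tilde\psi_k$ is needed, and it is constructed in Appendix \ref{App}.
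\end{proof}

\begin{prop}\label{PropCompact}
In either regime, a subsequence of $(g_k)$ admits a flattening sequence on $\Omega$ whose limit extends to a quasiconformal homeomorphism of $\R^n$ fixing the origin.
\end{prop}

\begin{proof}
In regime (C), call a ball $B_\rho(x)$ \emph{good} for $g$ if it carries a gauge of defect at most $\eta_0$. In regime (R), call it good if it has a smooth embedding $y$ for which $h=y_*g-g_0$ satisfies
\[
\|h\|_{L^\infty}+\rho^{2-n/s}\|\partial^2h\|_{L^s}\leq\eta_* ,
\]
where $\eta_*$ is small in terms of $\Lambda$ and $\eta_1$. Goodness is invariant under rescaling and passes to smaller balls. By smoothness, every point is the center of a good ball.

\emph{Step 1. The conclusion holds if every point is the center of a ball which is good for $g_k$ for all large $k$.}

Apply Lemma \ref{LemCritical} or Lemma \ref{LemLocal}, after rescaling, on a ball in the image of the good chart, with $\epsilon=\epsilon_k\to0$. The new charts are defined on a neighbourhood of the point which does not depend on $k$. In (C) this follows from (Q1), and in (R) from the uniform bi-Lipschitz bounds on good charts. We obtain a countable cover of $\Omega$ by balls $U_i$, and embeddings $y_k^i$ of $U_i$ in which $\ecc(g_k)\to0$. After normalising and passing to a subsequence, $y_k^i$ converges to an embedding $y^i$.

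In (C) the sequences $(y^i_k)$ are flattening. In (R) we have $(y^i_k)_*g_k=u_k^N\gamma_k$, with $\gamma_k\to g_0$ in $W^{2,s}_{loc}$ and $C^{-1}\leq u_k\leq C$. By (\ref{Rchange}), $u_k$ is bounded in $W^{2,s}_{loc}$ and $\Delta u_k\to0$ in $L^s_{loc}$. So a subsequence converges in $W^{2,s}_{loc}$ to a positive harmonic function.

By (Q1), the transition maps $y^i\circ(y^j)^{-1}$ are M\"obius. Since $\Omega$ is simply connected, there is a developing map $y:\Omega\to S^n$, with $y=\Theta_i\circ y^i$ on $U_i$ for M\"obius maps $\Theta_i$. It is locally $K(n,\Lambda)$-quasiconformal, hence injective by (Q3). By (Q1) it extends to a homeomorphism of $S^n$. Composing with a M\"obius map, we may assume that it fixes $0$ and $\infty$, so that $y(\Omega)=\Omega$. Replace $y_k^i$ by $\Theta_i\circ y_k^i$. All the local sequences now converge to $y$.

In (C) they are still flattening, for the metrics $(|\Theta_i'|^2\circ y^i_k)\,\tilde g_k$. Indeed $|\Theta_i'|^2g_0=\Theta_i^*g_0$, so by (\ref{Pchange}) and (\ref{Chris}) the new $\Gamma$ and $P$ are locally bounded by $C(\ecc+|\Gamma|)$ and $C(\ecc+|\Gamma|+|P|)$ in terms of the old ones.

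In (R) the metrics $(y_k^i)_*g_k$ converge to scalar flat metrics conformal to $g_0$, which agree on overlaps by Lemma \ref{LemTransition}. They define a metric $H^Ng_0$ on $\Omega$, with $H$ positive and harmonic. By the theorems of Liouville and B\^ocher, $H=a+b|y|^{2-n}$. The bound $g_k\leq\Lambda g_0$ implies that a punctured neighbourhood of $0$ has finite volume for $H^Ng_0$, so $b=0$. After a dilation $H=1$, and the local sequences are flattening.

Repeated use of Lemma \ref{LemGlue} and a diagonal argument complete Step 1.

\emph{Step 2. The assumption of Step 1 always holds.}

Let $\rho_k(x)\in(0,1]$ be the supremum of the radii $\rho\leq1$ for which $B_\rho(x)$ is good for $g_k$. This function is 1-Lipschitz. Suppose that $\rho_k(x_0)\to0$ along a subsequence. Take a closed ball $B\subset\Omega$ centred at $x_0$, and let $x_k$ maximise $\operatorname{dist}(x,\partial B)/\rho_k(x)$ on $B$. The maximum tends to infinity. Moreover $\rho_k\geq\frac12\rho_k(x_k)$ within distance $\frac12\operatorname{dist}(x_k,\partial B)$ of $x_k$.

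Consider the metrics with components $g_k(x_k+\rho_k(x_k)\,\cdot)$. Since $s>\frac n2$ and $p>\frac nm$, they are in the same regime, now on $\R^n$. For these metrics every ball of radius $\frac14$ is eventually good, while $B_2(0)$ is not good for any large $k$. But Step 1 gives a flattening subsequence on $\R^n$, along which $B_2(0)$ is eventually good. This is a contradiction.
\end{proof}

\subsection{Continuous compactification}

Given a structure of infinity $\Phi_z$, let $g_j$ be the metric with components $g(2^j\,\cdot)$. We regard $(g_j)$ as a sequence on $\R^n\setminus\{0\}$.

\begin{prop}\label{PropChart}
If $(g_j)$ is in regime (C), there is a structure of infinity $\Phi_{\tilde z}$ in which $\ecc(g)\to0$ at infinity. If it is in regime (R), there is one in which $\|g-g_0\|_{2,s;\rho}\to0$ as $\rho\to\infty$.
\end{prop}

\begin{proof}
The limits in Proposition \ref{PropCompact} lie in a compact family $\mathcal K$ of homeomorphisms of $\R^n$ fixing $0$. In (R) they are $\Lambda^{1/2}$-bi-Lipschitz. In (C) they are $K$-quasiconformal, and we normalise them by $|y(1,0,\dots,0)|=1$.

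Let $l_j$ be the largest integer $l\leq j$ for which $g_j$ has a chart on $\{l^{-1}<|z|<l\}$ whose error, and whose uniform distance to some element of $\mathcal K$, are at most $l^{-1}$. Let $y_j$ be such a chart. Proposition \ref{PropCompact} applies to every subsequence, so $l_j\to\infty$. Thus every subsequence of $(y_j)$ has a flattening subsequence with limit in $\mathcal K$.

The maps $2y_{j+1}(\cdot/2)$ are also charts for $g_j$ with errors tending to zero. Along a subsequence where both families converge, the limits differ by a M\"obius map fixing $0$ and $\infty$, that is, by a linear similarity. In (R) this similarity is orthogonal, by Lemma \ref{LemTransition}. Hence there is a precompact sequence of linear similarities $L_j$, orthogonal in (R), such that $y_j'=2L_jy_{j+1}(\cdot/2)$ satisfies $y_j'-y_j\to0$ on $\{\frac12\leq|z|\leq4\}$.

Apply Lemma \ref{LemGlue} with $U=\{\frac12<|z|<\frac74\}$ and $U'=\{\frac54<|z|<4\}$. It gives charts $\tilde y_j$ near $\{1\leq|z|\leq2\}$, equal to $y_j$ near $|z|=1$ and to $y_j'$ near $|z|=2$, whose errors and uniform distances to $y_j$ tend to zero. The lemma applies along a subsequence of every subsequence, so a nearly optimal choice for each $j$ works for the whole sequence. For large $j_0$ and $j\geq j_0$, define
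\[
\tilde z=2^jL_{j_0}\cdots L_{j-1}\,\tilde y_j(2^{-j}z)\qquad\text{for }2^j\leq|z|\leq2^{j+1}.
\]
This is a smooth local diffeomorphism in whose coordinates $\ecc(g)\to0$. By (Q3) it extends to an embedding of a neighbourhood of $z=\infty$ into $S^n$. In (C), compose with a M\"obius map so that $\infty$ is fixed, which does not affect the eccentricity. In (R), $|\tilde z|$ is comparable to $|z|$, so $\infty$ is already fixed. The bounds on the errors of the $\tilde y_j$ then give the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
If $\Phi_z$ is quasiconformal and the integrals over annuli tend to zero, then $(g_j)$ is in regime (C). Take $\tilde z$ from Proposition \ref{PropChart} and put $x=\tilde z/|\tilde z|^2$. Inversion preserves eccentricity. So the representative of $[g]$ with determinant one in the chart $x$ tends to $\delta_{ij}$ as $x\to0$. Conversely, the structure of infinity belonging to a continuous compactification is quasiconformal.
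\end{proof}

\subsection{Optimal Sobolev regularity}

\begin{proof}[Proof of Theorem \ref{ThmA}]
If (\ref{normalform}) holds, then $\Phi_{\bar z}$ is uniformly Euclidean and $\cW_g=\cW_\gamma\in L^p_{\delta-m}$. Conversely, assume that $\cW_g\in L^p_{\delta-m}$, and choose $s\in(\frac n2,n)$ with $s\leq r$ and $t(s)\leq p$. Then $(g_j)$ is in regime (R). The hypotheses do not depend on the uniformly Euclidean structure. By Proposition \ref{PropChart}, we may therefore assume in Steps 1--4 that $g_j\to g_0$ in $W^{2,s}_{loc}(\R^n\setminus\{0\})$.

\emph{Step 1: charts on annuli.} Put $\epsilon_j\doteq\|\cW_{g_j}\|_{L^p(\frac1{32}<|z|<32)}+2^{-j^2}$. By scaling,
\begin{equation}\label{epssum}
\sum_j(2^{-j\delta}\epsilon_j)^p<\infty .
\end{equation}
Lemma \ref{LemLocal} gives charts $y_j$ on $\{\frac1{16}<|z|<16\}$, tending to $\Id$ in $C^1$, in which a representative of $[g_j]$ is within $C\epsilon_j$ of $g_0$ in $W^{m,p}$. Apply Lemma \ref{LemMobius} on $\{\frac14<|y|<8\}$ to the transition map from $y_j$ to $2y_{j+1}(\cdot/2)$. We obtain M\"obius maps $T_j\to2\,\Id$ with
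\begin{equation}\label{Tj}
T_j\circ y_{j+1}(\cdot/2)=(\Id+v_j)\circ y_j,\qquad\|v_j\|_{W^{m+1,p}}\leq C(\epsilon_j+\epsilon_{j+1}).
\end{equation}

\emph{Step 2: reduction to similarities.} Let $\mathcal N_l=\{|y|\geq l\}\cup\{\infty\}$. For each $L\geq1$ and all $j\geq j(L)$, we have $T_j(\mathcal N_l)\subset\mathcal N_{3l/2}$ whenever $1\leq l\leq L$. By compactness of $\mathcal N_1$, there are points $q_j\in\mathcal N_1$ with $T_j(q_{j+1})=q_j$ for all large $j$. Iterating the inclusion shows that $q_j\in\mathcal N_L$ for $j\geq j(L)$. So $q_j\to\infty$.

Choose M\"obius maps $\Pi_j\to\Id$ with $\Pi_j(q_j)=\infty$. Replace $y_j$ by $\Pi_j\circ y_j$, and $T_j$ by $\Pi_jT_j\Pi_{j+1}^{-1}$. The conclusions of Step 1 persist, with (\ref{Tj}) on $\{\frac12<|y|<4\}$. Now $T_j$ fixes $\infty$, so it is a similarity.

\emph{Step 3: gluing.} Let $\chi(y)$ be a cut-off function equal to $0$ for $|y|\leq\frac54$ and to $1$ for $|y|\geq\frac74$. For large $j_0$ put $S_j=T_{j_0}\cdots T_{j-1}$, and define
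\[
\bar z=S_j\circ(\Id+\chi v_j)\circ y_j(2^{-j}z)\qquad\text{on }A_j=\{2^j\leq|z|\leq2^{j+1}\}.
\]
By (\ref{Tj}) this map is smooth. Let $\rho_j$ be the ratio of the similarity $S_j$. Since $T_j\to2\,\Id$, we have $\rho_{j+1}/\rho_j\to2$ and $S_{j+1}(0)-S_j(0)=o(\rho_j)$. Hence $S_j(0)=o(\rho_j)$, and
\[
|\bar z|=(1+o(1))\,\rho_j2^{-j}|z|\quad\text{on }A_j,\qquad\rho_j=2^{j+o(j)} .
\]
In particular, non-adjacent annuli have disjoint images. On $A_j\cup A_{j+1}$ the map is injective, because after rescaling it is $C^1$-close to a similarity. It is also proper, so $\bar z$ defines a structure of infinity.

Let $\gamma$ be the representative of $[g]$ with determinant one in this chart, and write $g=u^N\gamma$. By Step 1,
\begin{equation}\label{annular}
\|\gamma-g_0\|_{m,p;\rho_j}\leq C\sum_{|i-j|\leq3}\epsilon_i .
\end{equation}
On $A_j$ the function $u^{N/2}$ is comparable to $2^j/\rho_j$. Thus $u=|\bar z|^{o(1)}$.

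\emph{Step 4: the conformal factor.} By (\ref{Rchange}), $a_n\Delta_\gamma u=Qu$ with $Q=R_\gamma-u^NR_g$, and
\[
\rho_j^2\|Q\|_{0,s;\rho_j}+\|\gamma-g_0\|_{2,s;\rho_j}\leq C(2^{j\delta}+2^{j\tau}).
\]
Interior estimates give $\|u\|_{2,s;\rho}\leq\rho^{o(1)}$. Fix $0<\beta<\min\{1,-\delta,-\tau\}$. Then
\[
\Delta u=(\Delta-\Delta_\gamma)u+a_n^{-1}Qu\in L^s_{-2-\beta}.
\]
By (A4), $u=H+v$ with $v\in W^{2,s}_{-\beta}$ and $H$ harmonic near infinity. Since $H$ grows sublinearly, $H=c+O_2(|\bar z|^{2-n})$. The lower bound $u\geq|\bar z|^{-o(1)}$ forces $c>0$, and after dilating $\bar z$ we have $c=1$. Hence $u-1\in W^{2,s}_{-\beta}$, and $\rho_j$ is comparable to $2^j$. Now (\ref{epssum}) and (\ref{annular}) give $\gamma-g_0\in W^{m,p}_\delta$, which proves (\ref{normalform}).

\emph{Step 5: compatibility.} Suppose that $g$ is $W^{2,r}_\tau$-AE in the original chart $z$. By (\ref{Chris}), $\partial_z^2\bar z\in L^q_{-1-\alpha}$ for $q=\frac{ns}{n-s}>n$ and some $\alpha\in(0,1)$. Morrey's inequality on dyadic annuli shows that $D\bar z$ converges at the rate $|z|^{-\alpha}$. The limit is orthogonal, since $g\to g_0$ in both charts. After rotating $\bar z$ and decreasing $\alpha$, we get $\bar z-z\in W^{2,q}_{1-\alpha}$.

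\emph{Step 6: the second item.} If $\cW_g\in L^p_\sigma$, apply the first item with $\delta=\sigma+m=\frac np-m<0$. Put $x=\bar z/|\bar z|^2$ and $\hat g=|\bar z|^{-4}\gamma$ near infinity. In the chart $x$,
\[
\hat h\doteq\hat g-g_0=J\,(\gamma-g_0)(x/|x|^2)\,J,\qquad J=I-2|x|^{-2}x\otimes x .
\]
So the rescaled norms of $\hat h$ on $\{|x|\approx\rho^{-1}\}$ are comparable to $\|\gamma-g_0\|_{m,p;\rho}$. For our $\delta$, this means that $|x|^{l-m}\partial^l\hat h\in L^p$ near $0$ for $0\leq l\leq m$. Cutting $\hat h$ off on shrinking balls about $0$ then gives a Cauchy sequence in $W^{m,p}$. Hence $\hat h\in W^{m,p}$, with $\hat h(0)=0$.

Conversely, let $\hat g$ be a $W^{m,p}$ compactification uniformly equivalent to $|z|^{-4}g$. Then $\int|\cW_{\hat g}|^p_{\hat g}dV_{\hat g}$ is finite. Near infinity this integral is comparable to $\int|\cW_g|^p|z|^{2mp-2n}dz$, and $2mp-2n=-\sigma p-n$. So $\cW_g\in L^p_\sigma$.
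\end{proof}

\begin{remark}\label{RemHolder}
Estimate (\ref{annular}) holds annulus by annulus, so nothing is lost at integer rates. In the setting of Theorem \ref{ThmA}, take $n=3$ and $p>3$. If $C_g=O(|z|^{-5})$, then $\hat h=O_2(|x|^2)$ and the compactification is $C^{1,1}$. If $C_g=o(|z|^{-5})$, it is $C^2$. In comparison, \cite[Theorem A]{Herzlich} gives $C^{1,\alpha}$ in the first case and requires $C_g=O(|z|^{-5-\epsilon})$ for $C^2$.
\end{remark}

\section{Schwarzschildian expansions}\label{SecSchw}

With the normal form (\ref{normalform}) available, it remains to expand the conformal factor.

\begin{proof}[Proof of Theorem \ref{ThmC}]
Assume (ii). Then $\Phi_{\bar z}$ is uniformly Euclidean, and $H^Ng_0$ is scalar flat and conformally flat. On a fixed annulus, $g\mapsto(R_g,\cW_g)$ is Lipschitz from a neighbourhood of $g_0$ in $W^{m,p}$ to $W^{m-2,p}\times L^p$. Rescaling gives (i).

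Assume (i). By Sobolev embedding, $R_g\in L^r_{\delta-2}$ for some $r>\frac n2$, so Theorem \ref{ThmA} gives (\ref{normalform}). Interior estimates for (\ref{Rchange}) show that $\|u\|_{m,p;\rho}$ is bounded. For $n=3$ one first estimates $u$ in $W^{2,q}$, with $q$ as at the end of the proof of Lemma \ref{LemLocal}, and then differentiates the equation. Consequently
\begin{equation}\label{Deltau}
a_n\Delta u=a_n(\Delta-\Delta_\gamma)u+R_\gamma u-R_gu^{N+1}
\end{equation}
lies in $W^{m-2,p}_{\delta-2}$. By (A4), $u-H\in W^{m,p}_\delta$ for a harmonic function $H$, and $H\to1$ because $u\to1$. Therefore
\[
g-H^Ng_0=(u^N-H^N)\gamma+H^N(\gamma-g_0)\in W^{m,p}_\delta .
\]
Expand $H$ in spherical harmonics. The terms of degree less than $\delta$ can be moved into the remainder, which gives the stated forms of $H$. Inserting the expansion in (\ref{flux}) identifies the coefficient of $|\bar z|^{2-n}$ as $\frac E2$.

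Finally, assume the hypotheses given for (\ref{firstorder}). Theorem \ref{ThmA} again applies. Since $p>\frac n{m-1}$, we have $\gamma-g_0\in W^{2,q_0}_\delta\subset C^1_\delta$ for some $q_0>n$. After decreasing $\beta$, interior estimates give $u-1\in W^{2,q}_{-\beta}$ for some $q>n$. Each of the three terms on the right of (\ref{Deltau}) then lies in a space $L^{q_i}_{\delta-2}$ with $q_i>n$. Applying (A4) to each of them, we find $u=H+O_1(|\bar z|^\delta)$, and (\ref{firstorder}) follows.
\end{proof}

\begin{remark}\label{RemExamples}
The cone $d\rho^2+a^2\rho^2g_{S^{n-1}}$ with $a\neq1$ is uniformly Euclidean and conformally flat, and has $R_g=O(\rho^{-2})$. Its asymptotic volume ratio is not one, so it is not AE. Hence the hypothesis on $R_g$ in Theorem \ref{ThmA} cannot be relaxed to quadratic decay.

For $n\geq4$, the uniformly Euclidean hypothesis cannot be replaced by completeness. Let $\ell\subset\R^n$ be a segment and put $u(x)=\int_\ell|x-\xi|^{2-n}d\xi$. The metric $u^Ng_0$ extends smoothly to $S^n\setminus\ell\cong\R^n$, and has $R_g=0$ and $\cW_g=0$. It is complete, because $u\geq c\operatorname{dist}(\cdot,\ell)^{3-n}$ near $\ell$. But $\ell$ has positive conformal capacity, so the end is not quasiconformal to a Euclidean one.
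\end{remark}

\section{The center of mass}\label{SecCOM}

\begin{proof}[Proof of Theorem \ref{ThmD}]
We work in the chart $\bar z$ and write $g=u^N\gamma$ and $\gamma=g_0+h$. The proof of Theorem \ref{ThmA} gives $\|h\|_{2,s;\rho}\leq C\rho^\delta$ and $u-1\in W^{2,s}_{-\beta}$, with $s>\frac n2$. Let $\mathcal L(g)=\partial_i\partial_jg_{ij}-\Delta g_{ii}$. For affine $\varphi$, the divergence theorem gives
\begin{equation}\label{divthm}
\mathcal F_\rho(\varphi)-\mathcal F_{\rho_0}(\varphi)=\int_{\rho_0<|\bar z|<\rho}\varphi\,\mathcal L(g)\,d\bar z .
\end{equation}
Call a function $f$ \emph{negligible} if $|\bar z|f\in L^1$ near infinity. This holds for $R_g$ by hypothesis. It also holds whenever $\|f\|_{0,1;\rho}\leq C\rho^{\kappa-2}$ for some $\kappa<1-n$.

We first expand $u$. Choose $\delta'$ with $\max\{\delta,-\frac n2\}<\delta'<-\frac{n-1}2$. We have $\|R_g\|_{0,1;\rho}\leq C\rho^{-n-1}$ and $\|R_g\|_{0,r;\rho}\leq C\rho^{-2}$. Since $\delta'-2>-n-1$, interpolation gives $R_g\in L^q_{\delta'-2}$ for some $q\in(1,s)$. The sum $F$ of the first two terms on the right of (\ref{Deltau}) satisfies $\|F\|_{0,s;\rho}\leq C\rho^{\delta-2}$. By (A4),
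\[
u=H+v,\qquad H=1+c|\bar z|^{2-n},\qquad v\in W^{2,q}_{\delta'}\cap L^\infty .
\]
In particular $\|u-1\|_{2,q;\rho}\leq C\rho^{-(n-1)/2}$, because $n-2\geq\frac{n-1}2$. Using $W^{1,s}\subset L^n$ and $W^{1,q}\subset L^{n/(n-1)}$, we see that the following are negligible:
\[
|h||\partial^2h|,\quad|\partial h|^2,\quad|h||\partial^2u|,\quad|\partial h||\partial u|,\quad|\partial v||\partial H|,\quad(|h|+|u-1|)|\partial H|^2 .
\]

Next we show that $|\partial v|^2$ is negligible. On fixed annuli $A\Subset A'$,
\begin{equation}\label{Cacc}
\int_A|\partial v|^2\leq C\int_{A'}|v||\Delta v|+C\Big(\int_{A'}|v|\Big)^2 .
\end{equation}
To see this, take a cut-off function $\chi$ and integrate by parts to get
\[
\int|\partial(\chi^nv)|^2\leq\int_{A'}|v||\Delta v|+C\int\chi^{2n-2}v^2 .
\]
By the H\"older and Sobolev inequalities, the last integral is at most $C\|\partial(\chi^nv)\|_{L^2}^{2n/(n+2)}\|v\|_{L^1(A')}^{4/(n+2)}$. Young's inequality gives (\ref{Cacc}).

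Since $v$ is bounded, $|v||\Delta v|\leq C|R_g|+C|v||F|$. The embedding $W^{2,q}\subset L^{n/(n-2)}$ gives $\|vF\|_{0,1;\rho}\leq C\rho^{2\delta'-2}$. As $2\delta'<1-n$, rescaling (\ref{Cacc}) and summing over dyadic annuli shows that $|\partial v|^2$ is negligible.

Let $\equiv$ denote equality up to negligible terms. Then $\mathcal L(h)\equiv R_\gamma$ and $\Delta u\equiv\Delta_\gamma u$. Using (\ref{Rchange}), we obtain
\begin{align*}
\mathcal L(g)&\equiv u^N\mathcal L(h)-(n-1)\Delta(u^N)\\
&\equiv u^{N-1}\big(R_\gamma u-a_n\Delta_\gamma u\big)-a_n(N-1)u^{N-2}|\partial u|^2\\
&\equiv u^{2N}R_g-a_n(N-1)|\partial H|^2\equiv-a_n(N-1)|\partial H|^2 .
\end{align*}
The function $|\partial H|^2$ is radial and integrable near infinity. So it contributes nothing to (\ref{divthm}) for $\varphi=\bar z^k$, and a convergent term for $\varphi=1$. The negligible terms give absolutely convergent integrals in both cases.
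\end{proof}

\appendix
\section{Appendix: Gluing charts at the critical exponent}\label{App}

We complete the proof of Lemma \ref{LemGlue} in regime (C). The difficulty is that $D\psi_k$ need not converge uniformly, so a plain cut-off could destroy the bound on the eccentricity.

Work in the coordinates $x=y_k$ on $O=y(U\cap U')$, where $\psi_k\to\Id$ locally uniformly. Let $\tilde g_k$ and $\tilde g_k'=e^{2w_k}\tilde g_k$ be the metrics of the two gauges. Let $\lambda_k,\lambda_k'$ be the $2n$-th roots of their determinants, each in its own chart. Since $|d\log\lambda_k|\leq C|\Gamma|$, we may multiply the metrics by constants on each component of $U$ and $U'$ so that $\log\lambda_k\to0$ and $\log\lambda'_k\to0$ in $W^{1,n}_{loc}$. Comparing volume forms gives
\begin{equation}\label{wformula}
w_k=\tfrac1n\log|\det D\psi_k|+\log\lambda_k'\circ\psi_k-\log\lambda_k .
\end{equation}
Put $\kappa_k=|D^2\psi_k|/|D\psi_k|$, and let $\avg_B$ denote the mean over $B$.

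\begin{lem}\label{LemApp}
Locally in $O$, we have $w_k\to0$ in $W^{2,n/2}$ and $\kappa_k\to0$ in $L^n$. Moreover, let $O'\Subset O$. For each ball $B\subset O'$ there is a linear similarity $A=A(k,B)$ such that $\avg_B|A^{-1}D\psi_k-I|^2\to0$, uniformly in $B$.
\end{lem}

\begin{proof}
Both defects tend to zero. So (\ref{Pchange}) and (\ref{Chris}) give functions $a_k\to0$ in $L^n(O')$ with
\begin{equation}\label{riccati}
\kappa_k\leq C|dw_k|+a_k,\qquad|\partial^2w_k|\leq C|dw_k|^2+a_k^2 .
\end{equation}
Consider any subsequence, and balls $B_k\subset O'$ with $\|dw_k\|_{L^n(B_k)}\leq1$. Rescale $B_k$ to the unit ball $B$. After passing to a further subsequence and composing with similarities, $\psi_k\to\Id$ uniformly on $B$. If the radii stay away from zero, this holds by hypothesis. If they tend to zero, it follows from (Q1), because a 1-quasiconformal embedding of $\R^n$ into itself is a similarity.

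By (\ref{riccati}), $d\log|D\psi_k|$ is bounded in $L^n(B)$. Trudinger's inequality gives constants $c_k>0$ such that $(|D\psi_k|/c_k)^{\pm1}$ is bounded in $L^q(B)$ for every finite $q$. Hence $D\psi_k/c_k$ is bounded in $W^{1,2}(B)$, and it is precompact in $L^2(B)$ with non-zero limit points. Since $D\psi_k\to I$ as distributions, the $c_k$ stay between positive constants, and
\begin{equation}\label{L2conv}
D\psi_k\to I\quad\text{in }L^2(B).
\end{equation}
The gradients of the last two terms of (\ref{wformula}) tend to zero in $L^n$. So, up to additive constants, $w_k\to0$ in measure on $B$, and hence weakly in $W^{1,n}(B)$. In particular $\avg_Bdw_k\to0$. The Sobolev--Poincar\'e inequality and (\ref{riccati}) now give
\[
\|dw_k\|_{L^n(B_k)}\leq C_2\|dw_k\|^2_{L^n(B_k)}+o(1),
\]
with $C_2=C_2(n)\geq1$. Thus $\|dw_k\|_{L^n(B_k)}$ cannot equal a fixed number in $(0,C_2^{-1})$ along a subsequence. This norm depends continuously on the radius and vanishes with it. It follows that $\sup_{B\subset O'}\|dw_k\|_{L^n(B)}\to0$.

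Consequently (\ref{L2conv}) applies to every sequence of balls, which proves the last assertion. By (\ref{riccati}), $\kappa_k\to0$ in $L^n_{loc}$ and $\partial^2w_k\to0$ in $L^{n/2}_{loc}$. On a fixed ball no normalisation is needed in (\ref{L2conv}), so $\det D\psi_k\to1$ in measure. Since $\psi_k$ is injective, a change of variables shows that $\log\lambda_k'\circ\psi_k\to0$ in measure. By (\ref{wformula}), $w_k\to0$ in measure, and therefore in $W^{2,n/2}_{loc}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemGlue} in regime (C)]
We average $\psi_k$ at a variable scale, in the spirit of the Beurling--Ahlfors extension. Let $\varrho$ be an even mollifier supported in $B_1$. Fix a small $\zeta_0>0$. Let $\zeta$ be a smooth function with values in $[0,\zeta_0]$, equal to $0$ near $y(F_1)$ and to $\zeta_0$ near the closure of $\{\chi\neq1\}$. Near $y(\overline{U_1\cap U_1'})$ define
\[
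\psi_k^\sharp(x)=\int\psi_k(x+\zeta(x)\xi)\varrho(\xi)\,d\xi,\qquad\tilde\psi_k=\Id+\chi(\psi_k^\sharp-\Id).
\]
For small $\zeta_0$, all balls involved lie in a fixed $O'\Subset O$.

Near the closure of $\{\chi\neq1\}$ the scale is constant, so $\tilde\psi_k\to\Id$ in $C^2$ there. Elsewhere $\tilde\psi_k=\psi_k^\sharp$. At zeros of $\zeta$ we also have $d\zeta=0$, and the first two derivatives of $\psi_k^\sharp$ equal those of $\psi_k$. At any other point $x$, let $A$ be the similarity of Lemma \ref{LemApp} for $B=B_{\zeta(x)}(x)$. The averaging reproduces affine maps, so
\begin{align*}
|D\psi^\sharp_k(x)-A|&\leq C\avg_B|D\psi_k-A|=o(1)|A|,\\
|D^2\psi_k^\sharp(x)|&\leq C\avg_B\big(|D^2\psi_k|+|D\psi_k-A|\big)\leq C|A|\big((\avg_B\kappa_k^2)^{1/2}+o(1)\big),
\end{align*}
uniformly in $x$. By the first line, $\tilde\psi_k$ is a local diffeomorphism whose dilatation tends uniformly to one. By the second line and the maximal theorem in $L^{n/2}$, we have $|D^2\tilde\psi_k|/|D\tilde\psi_k|\to0$ in $L^n$.

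Equip the chart $\tilde\psi_k\circ y_k$ with the metric $e^{2\chi w_k}\tilde g_k$. This metric equals $\tilde g_k$ near $F_0$ and $\tilde g_k'$ near $F_1$. Since $\chi w_k\to0$ in $W^{2,n/2}$, formulas (\ref{Pchange}) and (\ref{Chris}) show that the defect tends to zero. Finally $\tilde\psi_k\to\Id$ uniformly, so the patching and the injectivity follow as in regime (R).
\end{proof}

\end{document}
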